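\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\dist}{dist}

\title{Boundary metrics of maps and chord diagrams on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\em Abstract.} We enumerate maps on a compact surface according to the lengths of the shortest paths between boundary corners, in all homotopy classes at once. For arbitrary face weights, the generating series of maps with a prescribed boundary metric is a rational function of finitely many of Tutte's disk series. For the face weights that come from the double-scaled SYK model, Budd proved that on the disk this series is $q$ raised to the crossing number of a chord diagram, and he asked whether there is an analogue in other topologies. We prove such a formula on every compact surface with non-empty boundary, orientable or not.

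\medskip
\noindent\emph{2020 Mathematics Subject Classification.} 05A15, 05C10, 05C12, 57K20

\tableofcontents

\section{Introduction} \label{sec:intro}

Let $S$ be a compact connected surface with non-empty boundary, not necessarily orientable. Fix finitely many boundary points, called \emph{terminals}, with at least one on each boundary component. We also allow the disk with no terminals. The terminals divide the boundary into \emph{corners}. A \emph{diagram} is a finite graph embedded in $S$ that meets the boundary exactly in the terminals, which are vertices of degree one. It may contain circles without vertices. The components of its complement are its \emph{regions}, and it is a \emph{map} if all regions are simply connected. Maps are considered up to isotopy fixing the boundary and carry the weight
\[
w(G) = \prod_{\text{inner vertices } v} t_{\deg v}.
\]
This is dual to the usual picture: our inner vertices are the faces, our regions are the vertices, and a boundary component with $n$ terminals is a boundary face of degree $n$, which need not be simple. The total weight of all maps on the disk with $n$ terminals is Tutte's disk series $F_n \in \Z[[t_1, t_2, \ldots]]$, with $F_0 = 1$~\cite{Tut}.

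A diagram $G$ lifts to a diagram $\wt{G}$ on the universal cover $\wt{S}$. Its \emph{boundary metric} assigns to two corners $a, b$ of $\wt{S}$ the least number $d_G(a,b)$ of times that a path from $a$ to $b$, avoiding the vertices, must cross $\wt{G}$. Distinct corners may be at distance zero. Equivalently, it records the length $d_G(\alpha)$ of a shortest path in each homotopy class $\alpha$ of paths between corners of $S$. We study the series
\[
F_S(d) = \sum_{\text{maps } G \text{ with } d_G = d} w(G).
\]

Exact results on distances in maps include the two-point and three-point functions~\cite{BDG,BG3} and the enumeration of pairs of pants with tight boundaries~\cite{BGM}. They rest on families of geodesics that do not cross, whereas the boundary metric involves many geodesics that do. For this reason, Budd describes the determination of $F_S(d)$ as a very difficult problem, already for bipartite maps on the disk~\cite{Budd}. Our first result reduces it to the ordinary disk series, in every topology.

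\begin{theorem} \label{thm:rational}
Let $d$ be the boundary metric of a map on a surface $S$ with $m$ terminals. Choose disjoint arcs $\alpha_1, \ldots, \alpha_r$ between corners that cut $S$ into a single disk, and put $N = m + 2\sum_i d(\alpha_i)$. Then
\[
F_S(d) = \frac{A}{B} \qquad \text{for some } A, B \in \Z[F_1, \ldots, F_N],
\]
where $B$ has constant term $1$ as a series in $t_1, t_2, \ldots$.
\end{theorem}

The proof computes $A$ and $B$ by a finite recursion. When only finitely many degrees are allowed, the series $F_n$ are algebraic~\cite{BJ}, so every $F_S(d)$ is algebraic as well.

When all inner vertices have even degree, boundary metrics can be encoded by curves. A \emph{chord diagram} on $S$ is a finite collection of immersed arcs and closed curves in general position, with one endpoint at each terminal, whose lifts to $\wt{S}$ are simple, are not closed, and meet pairwise at most once. We call these lifts \emph{strands}, and we identify chord diagrams that are homotopic relative to the terminals. The number $\cro(\Gamma)$ of double points and the boundary metric $d_\Gamma$ depend only on the class $\Gamma$. We say that $\Gamma$ is \emph{filling} if it is a map. On the disk, chord diagrams are the perfect matchings of the terminals. On any orientable surface, they are the homotopy classes of systems of arcs and primitive closed curves, and $\cro$ is the self-intersection number.

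For example, set the odd weights to zero and let $S$ be a disk. Write $f_{n,c}$ for $F_S(d_\Gamma)$ when $\Gamma$ has $n$ chords and $c$ crossings, in the following four cases, each of which determines $\Gamma$ up to rotation. The recursion gives
\begin{align*}
f_{2,1} &= F_4 - 2F_2^2, & f_{3,3} &= F_6 - 5F_2^3 - 6F_2 f_{2,1} - 3f_{3,2}, \\
f_{3,2} &= \frac{f_{2,1}^2}{F_2}, & f_{4,5} &= \frac{(f_{3,2} + f_{3,3})^2}{F_2^2 + f_{2,1}} - \frac{f_{3,2}^2}{F_2^2}.
\end{align*}

Our second result concerns the weights that Jafferis, Kolchmeyer, Mukhametzhanov and Sonner introduced in their matrix model for the double-scaled SYK model~\cite{JKMS}. This is also the model behind Okuyama's discrete Weil--Petersson volumes~\cite{Oku}. The odd weights vanish and the even weights are defined by
\begin{equation} \label{eq:weights}
x - \sum_{k=1}^\infty t_{2k} \, x^{2k-1} = \sqrt{1-q} \, \sum_{j=1}^\infty (-1)^{j-1} q^{j(j-1)/2} \big( z^{2j-1} + z^{1-2j} \big), \qquad \sqrt{1-q} \; x = z + z^{-1}.
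\end{equation}
Thus $t_2 = -2q + 3q^2 + \cdots$, $t_4 = q - 2q^2 + \cdots$ and $t_6 = -q^3 + \cdots$. These series lie in $q\Z[[q]]$ and tend to zero $q$-adically, so they may be substituted into any $F_S(d)$.

\begin{theorem} \label{thm:chord}
The boundary metric of a map on $S$ whose inner vertices have even degree equals $d_\Gamma$ for a unique chord diagram $\Gamma$, which is filling. For the weights of equation~\eqref{eq:weights} and every filling chord diagram $\Gamma$ on $S$, we have
\[
F_S(d_\Gamma) = q^{\cro(\Gamma)}.
\]
\end{theorem}

For the disk, this is due to Budd~\cite[Theorem~1]{Budd}, who proved it by refining Tutte's equations. He asked whether there is a similar relation between boundary metrics and chord-like diagrams in higher genus or with several boundaries~\cite[Section~1.2, Question~3]{Budd}. Theorem~\ref{thm:chord} answers this question. We do not assume the disk case, so we also obtain a different proof of Budd's theorem.

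To illustrate, equation~\eqref{eq:weights} gives $F_2 = 1$, $F_4 = 2+q$ and $F_6 = 5 + 6q + 3q^2 + q^3$, and the series $f_{2,1}, f_{3,2}, f_{3,3}, f_{4,5}$ collapse to $q, q^2, q^3, q^5$. On the M\"obius band with two terminals, the filling chord diagrams are indexed by $j \in \Z$ and $k \geq 0$. They consist of an arc with $|j|$ double points, together with closed curves that run $k$ times in total around the core. Hence the total weight of all maps on this surface is
\[
\sum_{j \in \Z} \sum_{k \geq 0} q^{|j|+k} = \frac{1+q}{(1-q)^2} = 1 + 3q + 5q^2 + \cdots,
\]
in agreement with the direct count $1 + t_2 + 5t_4 + \cdots$.

Both theorems are proved by cutting the surface along arcs. The slice decomposition of Bouttier and Guitter cuts along a leftmost geodesic~\cite{BGslice}, but on a general surface the leftmost geodesic in a homotopy class may cross itself. We instead take an alternating sum over all families of disjoint geodesics. These families form a contractible complex, reminiscent of the Kakimizu complex of a knot~\cite{PS}, which we describe using equivariant maps to a tree in the manner of Dunwoody~\cite{Dun}. The outcome is a cutting formula for maps with arbitrary weights. We then show that chord diagrams weighted by their crossings obey the same formula. It determines everything except one series for each perimeter of the disk, and the weights of equation~\eqref{eq:weights} make these remaining series agree.

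All of our identities are between formal power series, and we make no claim about convergence. We also do not treat closed surfaces, where the boundary metric should be replaced by the marked length spectrum. It would be interesting to know whether the rational functions of Theorem~\ref{thm:rational} can be analysed for long boundaries, since this would give access to the boundary metric of the Brownian disk.

In Section~\ref{sec:maps}, we prove the cutting formula for maps, which is Proposition~\ref{prop:cut}, and deduce Theorem~\ref{thm:rational}. In Section~\ref{sec:chords}, we assemble Theorem~\ref{thm:chord} from Propositions~\ref{prop:lines}--\ref{prop:moments}.

\section{A cutting formula for maps} \label{sec:maps}

We begin with some elementary observations. Let $\pi$ be the deck group of $\wt{S}$, which is a free group. Every component of a map contains a terminal, since otherwise that component and the adjacent regions would form a closed surface. Consequently, a homeomorphism of $S$ that fixes the boundary and preserves a map fixes each of its vertices and edges.

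Call a boundary metric \emph{proper} if only finitely many corners lie within any given distance of a given corner. The boundary metric of a map is proper, because each region of $\wt{G}$ has finitely many sides. On the other hand, if a region of a diagram contains a loop that is not contractible in $S$, then a path can wind around that loop at no cost, and the boundary metric is not proper.

Suppose that the part of a diagram inside a disk in $S$ is replaced by another diagram on that disk with the same boundary metric. Each passage of a path through a lift of the disk can be replaced by a passage of no greater length, and conversely, so the boundary metric on $S$ is unchanged. We may therefore glue boundary metrics, and we extend this operation multilinearly. We write $[G]$ for $d_G$ regarded as a basis element. In particular, the boundary metrics of diagrams on a rectangle with $n$ terminals on the top and $n$ on the bottom form a finite monoid under stacking. Its identity is given by $n$ parallel edges.

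\begin{definition}
A \emph{lens} of width $n$ is a map on this rectangle in which the left and right sides are at distance $n$. Define
\[
\Lambda_n = \sum_{\text{lenses } G \text{ of width } n} w(G) \, [G].
\]
\end{definition}

The only lens without inner vertices is the identity, so $\Lambda_n$ has the inverse $\sum_{k \geq 0} (1 - \Lambda_n)^k$ in the monoid algebra over $\Z[[t_1, t_2, \ldots]]$. Both elements are invariant under the reflections of the rectangle.

An \emph{arc system} is a collection of disjoint simple arcs $\alpha_1, \ldots, \alpha_r$ between corners that cuts $S$ into disks, such that the two ends of each lifted arc lie in different corners of $\wt{S}$. The last condition is automatic for non-separating arcs. The lifted arcs have a dual tree $T$, with a vertex for each lifted disk and an edge of length one for each lifted arc. It is locally finite, and $\pi$ acts freely on its points.

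Given $n_1, \ldots, n_r \geq 0$, thicken $\alpha_i$ to a rectangle whose top and bottom are parallel to $\alpha_i$ and carry $n_i$ terminals each. Place $\Lambda_{n_i}^{-1}$ in this rectangle, and place in each remaining disk the sum of $w(G) \, [G]$ over all maps on that disk. Gluing produces a finite linear combination $Z(n_1, \ldots, n_r)$ of boundary metrics on $S$. To interpret it, we need the following standard fact.

\begin{proposition} \label{prop:taut}
Every map $G$ is isotopic to one that crosses each arc $\alpha_i$ exactly $d_G(\alpha_i)$ times.
\end{proposition}

\begin{proof}
Choose $G$ in its isotopy class to cross the arcs as few times as possible. If some lifted arc is not a shortest path, then there is a \emph{shortcut}: a path $\beta$ joining two points of a lifted arc $\wt\alpha$ that crosses $\wt{G}$ fewer times than the subarc between them. Among all shortcuts, choose one that meets the lifted arcs as few times as possible.

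The interior of $\beta$ does not meet $\wt\alpha$, since otherwise one of the two resulting parts would be a shortcut. If it meets another lifted arc, then it does so at least twice, because that arc separates $\wt{S}$. The part of $\beta$ between the first and last meetings is either itself a shortcut, or can be replaced at no cost by a path running alongside that arc. Both contradict the choice of $\beta$. So $\beta$ lies in a single lifted disk, where we may take it to be simple. Replacing the subarc by the projection of $\beta$ gives an isotopic arc system that crosses $G$ fewer times, which is a contradiction.
\end{proof}

\begin{proposition} \label{prop:cut}
Let $d$ be the boundary metric of a map on $S$ and put $n_i = d(\alpha_i)$. Then $F_S(d)$ is a well-defined formal power series, equal to the coefficient of $d$ in $Z(n_1, \ldots, n_r)$.
\end{proposition}

\begin{proof}
Define a \emph{dissection} to consist of a map on each disk and, for each $i$, a sequence of $k_i \geq 0$ lenses of width $n_i$, such that every lens has an inner vertex and the union $G$ of the pieces has boundary metric $d$. The pieces are separated by $k_i+1$ parallel copies of $\alpha_i$, each of which crosses $G$ exactly $n_i$ times. Expanding $\Lambda_{n_i}^{-1}$ shows that the coefficient of $d$ in $Z(n_1, \ldots, n_r)$ is
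\begin{equation} \label{eq:dissections}
\sum_{\text{dissections}} (-1)^{k_1 + \cdots + k_r} \, w(G).
\end{equation}
Each monomial occurs only finitely often in this sum.

We first check that the union $G$ is a map. If not, some region contains a simple closed curve that is not contractible in that region. Since $d$ is proper, the curve bounds a disk in $S$, and this disk contains a component of $G$. Deleting the contents of the disk does not change $d$. As the cutting arcs are already shortest, that component meets none of them. It therefore lies within one piece and contains no terminal of that piece, which is impossible.

It remains to fix a map $G$ with $d_G = d$ and prove that the signs of its dissections add up to $1$. We do so by identifying them with the cells of a compact contractible complex.

Let $X$ be the space of $\pi$-equivariant functions $\phi$ from the vertices of $\wt{G}$ to the points of $T$ that send each terminal to the lifted disk containing it. Choosing a lift of each inner vertex identifies $X$ with a finite product of copies of $T$. Define
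\[
E(\phi) = \sum_{uv} \dist_T \big( \phi(u), \phi(v) \big),
\]
where the sum runs over one lift $uv$ of each edge of $G$.

Consider a point $x$, not in the image of $\phi$, in the interior of the edge of $T$ dual to a lift $\wt\alpha_i$. Let $C(x)$ be the finite set of edges $uv$ of $\wt{G}$ for which $x$ separates $\phi(u)$ from $\phi(v)$. As we walk around a region of $\wt{G}$, the value of $\phi$ changes sides of $x$ an even number of times. The changes occur along the edges in $C(x)$ and along the two corners that contain the ends of $\wt\alpha_i$. By parity, there is a path between these two corners that crosses only edges in $C(x)$, each at most once. Hence
\begin{equation} \label{eq:mincut}
|C(x)| \geq n_i,
\end{equation}
and in the case of equality, $C(x)$ is exactly the set of edges crossed by a shortest path. Writing $e_i$ for one edge of $T$ dual to a lift of $\alpha_i$, equivariance gives
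\[
E(\phi) = \sum_{i=1}^r \int_{e_i} |C(x)| \, \mathrm{d}x \geq n_1 + \cdots + n_r.
\]
Let $M \subseteq X$ be the set on which equality holds. It is non-empty by Proposition~\ref{prop:taut}. It is compact, since every vertex of $G$ is connected to a terminal. The distance function of a tree is convex along pairs of geodesics, so $E$ is convex and $M$ is a convex subset of a product of trees. In particular, $M$ is contractible.

For $\phi \in X$, let $k_i$ be the number of points of its image in the interior of $e_i$. Moving these points equivariantly, while keeping them distinct and in the interior, sweeps out a product of open simplices of dimension $k_1 + \cdots + k_r$. These cells make $X$ a locally finite cell complex. The sets $C(x)$ attached to the successive intervals do not change within a cell, so $M$ is a finite subcomplex. Thus
\begin{equation} \label{eq:euler}
\sum_{\text{cells of } M} (-1)^{k_1 + \cdots + k_r} = 1.
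\end{equation}
Subdividing $T$ at the image of $\phi$ gives the dual tree $T'$ of the system in which $\alpha_i$ is replaced by $k_i+1$ parallel copies. So a cell amounts to an equivariant function from the vertices of $\wt{G}$ to the vertices of $T'$, with the prescribed values on terminals, whose image contains all of the new vertices.

A dissection of $G$ defines such a function, by sending each vertex to the piece that contains it. Each lifted cutting arc is crossed $n_i$ times, so equality holds in equation~\eqref{eq:mincut} and the cell lies in $M$. Note that equality also forces each edge of $\wt{G}$ to cross each lifted cutting arc at most once.

Conversely, take a cell of $M$. On each edge $uv$ of $\wt{G}$, mark in order one point for each edge of the geodesic in $T'$ from $\phi(u)$ to $\phi(v)$. On the corners, mark the ends of the lifted cutting arcs. The marks around a region spell out a closed walk in $T'$. Each edge of $T'$ occurs in this walk either twice or not at all, because a shortest path visits a region at most once. Since $T'$ is a tree, the resulting pairs of marks do not interlace. They can therefore be joined by disjoint arcs in the region, equivariantly and uniquely up to isotopy.

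By the case of equality in equation~\eqref{eq:mincut}, the arcs belonging to one edge of $T'$ concatenate to a single arc with the same ends as the corresponding lifted cutting arc. We obtain disjoint simple arcs in $S$ that are homotopic, and hence isotopic~\cite{Eps}, to the cutting arcs. Cutting along them divides $G$ into maps on disks, which are well-defined up to isotopy. Those between parallel arcs are lenses, because $d(\alpha_i) = n_i$. This is a dissection that gives back the chosen cell. Moreover, the note in the previous paragraph shows that the cutting arcs of any dissection are recovered from its cell by this procedure. So dissections of $G$ correspond bijectively to cells of $M$, and equations~\eqref{eq:dissections} and~\eqref{eq:euler} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $R_N$ be the ring of series $A/B$ with $A, B \in \Z[F_1, \ldots, F_N]$ and $B$ of constant term $1$. If the coefficients of $\Lambda_n$ lie in $R_N$, then so do those of $\Lambda_n^{-1}$. Indeed, multiplication by $\Lambda_n$ on the monoid algebra is given by a finite matrix over $R_N$ whose constant term is the identity, and we may apply Cramer's rule.

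We first treat the disk with $N$ terminals by induction on $N$, the case $N = 0$ being trivial. If two corners $a, b$ divide the terminals into groups of sizes $k$ and $N-k$, then
\begin{equation} \label{eq:cycle}
d(a,b) \leq \min(k, N-k).
\end{equation}
Suppose that this is strict for some pair, and put $n = d(a,b)$. Apply Proposition~\ref{prop:cut} to a single arc from $a$ to $b$. The two disks have $k+n$ and $N-k+n$ terminals, while the lenses have $2n$ terminals. All three numbers are less than $N$, so $F_S(d) \in R_{N-1}$. There is only one metric for which equation~\eqref{eq:cycle} is always an equality. Its series is $F_N$ minus the series of the finitely many other metrics, so it lies in $R_N$.

For a general surface, apply Proposition~\ref{prop:cut} to the arcs in the statement of the theorem. The disk has $N$ terminals and each lens has at most $N$, so $F_S(d) \in R_N$.
\end{proof}

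\section{A cutting formula for chord diagrams} \label{sec:chords}

In this section, we prove that chord diagrams satisfy the counterpart of Proposition~\ref{prop:cut}. Fix an arc system. Enlarge its dual tree $T$ by attaching, for each terminal of $\wt{S}$, an infinite ray at the vertex that contains this terminal. The ends of $T$ are now the terminals and the ends of $\wt{S}$. Adding its ends to $\wt{S}$ gives a closed disk, whose boundary circle is made up of the corners and the ends of $T$.

A \emph{line} is a bi-infinite geodesic in $T$, or equivalently, an unordered pair of distinct ends. A \emph{line system} is a $\pi$-invariant multiset of lines with finitely many lines through each edge and exactly one along each ray. Its \emph{separation metric} counts the lines whose ends separate two given corners on the circle. The ends of the strands of a chord diagram form a line system.

Part (c) of the next result extends Budd's construction of the geodesic chord diagram of a planar map~\cite{Budd}. An analogue for closed curves is due to de Graaf and Schrijver~\cite{dGS}, and the proof below is a discrete form of the Crofton formula for geodesic currents, as used by Otal~\cite{Otal}.

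\begin{proposition} \label{prop:lines}
\leavevmode
\begin{enumerate}
\item[(a)] If a line system has $n_i$ lines through each edge dual to a lift of $\alpha_i$, then two distinct lines of the system share at most $K = 2\sum_i n_i^2$ edges.
\item[(b)] The boundary metric of a chord diagram is the separation metric of its line system. The line system determines the chord diagram and its crossing number. A chord diagram is filling if and only if its boundary metric is proper.
\item[(c)] A line system is determined by its separation metric. The boundary metric of any map whose inner vertices have even degree is the separation metric of a line system.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) There are at most $K$ orbits of triples consisting of two distinct lines of the system and an oriented edge on both. If two lines share more than $K$ edges, then two of their triples lie in the same orbit, so a non-trivial element of $\pi$ preserves each of the two lines. Such an element preserves only its axis.

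(b) A path between two corners crosses every strand that separates them. Suppose that a shortest path crosses some strand twice. Each other strand that crosses the segment between these two points does so once, and hence must also cross the corresponding part of the path. Running alongside the segment therefore saves at least two crossings. So a shortest path crosses each strand at most once, which proves the first claim.

By part (a), two strands have either four distinct ends or the same two ends. In the first case, they cross if and only if their ends alternate. In the second case, they are lifts of closed curves and are preserved by a common non-trivial element of $\pi$, so they cannot meet exactly once and must be disjoint. Thus the strands along a given periodic line lie side by side. A generator of the stabiliser of the line preserves or reverses their order, according to whether it preserves or reverses orientation. It follows that the line system determines both the homotopy classes of the components and the number of crossings.

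Finally, a contractible loop in a region cannot enclose a strand. So a chord diagram fails to be filling exactly when some region contains a loop that is not contractible in $S$, and the last claim follows from the observations at the start of Section~\ref{sec:maps}.

(c) For corners $a, b$, let $[a,b]$ be the set of ends of $T$ that lie between them on the circle. These sets are compact and open, and they form a basis for the topology on the ends. If $a, b, c, e$ are in cyclic order, where we allow $b = c$ and $e = a$, put
\[
\mu\big( [a,b] \times [c,e] \big) = \tfrac{1}{2} \big( d(a,c) + d(b,e) - d(a,e) - d(b,c) \big).
\]
When $d$ is a separation metric, this is the number of lines from $[a,b]$ to $[c,e]$, which proves the first claim.

Now let $d = d_G$ for a map with even degrees. Then $\mu$ is non-negative, because a path from $a$ to $c$ must meet a path from $b$ to $e$. It is an integer, because the regions of $\wt{G}$ can be coloured alternately with two colours. It is also symmetric, $\pi$-invariant and additive under subdivision of either interval. An additive function with non-negative integer values on the compact open sets of pairs of distinct ends is a locally finite sum of point masses, so $\mu$ is an invariant multiset of lines. Taking $c = b$ and $e = a$ shows that exactly $d(a,b)$ of these lines separate $a$ from $b$. The two corners next to a terminal have different colours and are at distance one, so there is exactly one line along each ray.
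\end{proof}

Regard a permutation $\sigma$ of $n$ letters as a chord diagram joining the top of a rectangle to the bottom, so that $\cro(\sigma)$ is its number of inversions. Define
\[
P_n = \sum_{\sigma} q^{\cro(\sigma)} \, [\sigma].
\]
This has the same form as the $q$-symmetriser of Bo\.zejko and Speicher~\cite{BS}. It is invariant under the reflections of the rectangle and has the inverse $\sum_{k \geq 0} (1-P_n)^k$ over $\Z[[q]]$. We will insert $P_n^{\pm 1}$ into \emph{bands} of $n$ parallel strands, which may be crossed transversely by other strands. The position of an insertion along its band is irrelevant. Indeed, moving one crossing past a transverse strand replaces a drawing of three mutually crossing chords in a small disk by another, and the two have the same boundary metric by Proposition~\ref{prop:lines}(b).

The following is a version of the double coset factorisation in the symmetric group~\cite{Sol}. Divide the terminals of a disk into \emph{blocks} of consecutive terminals, and prescribe the number of chords between each pair of distinct blocks, in a way that uses all terminals. There is a unique chord diagram $\chi_0$ with these numbers in which chords with an end in the same block never cross. We draw the chords between each pair of blocks as a band.

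\begin{proposition} \label{prop:factor}
The sum of $q^{\cro(\chi)} [\chi]$ over all chord diagrams $\chi$ with the prescribed numbers is obtained from $q^{\cro(\chi_0)} [\chi_0]$ by inserting $P$ across each block and $P^{-1}$ in each band, with the appropriate widths.
\end{proposition}

\begin{proof}
Such a diagram $\chi$ is obtained from $\chi_0$ in exactly one way by inserting a permutation in each band and, at each block, a shuffle of the bands that end there. In the resulting drawing, two chords of the same band can cross only in its permutation. Two chords with exactly one block in common can cross only in the shuffle at that block. Two chords with no block in common can cross only in $\chi_0$. So no two chords cross twice, and the crossing numbers add.

The sum in question is therefore obtained by inserting $P$ in each band and the weighted sum of shuffles at each block. In each band, write $P = P P^{-1} P$ and slide the outer factors to its two ends. At a block, the shuffles then combine with these factors to give $P$ across the whole block. This is because every permutation of the block is uniquely the product of a shuffle and permutations of the bands, again with no pair of chords crossing twice.
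\end{proof}

Now fix $n_1, \ldots, n_r \geq 0$ and thicken the arcs as in Section~\ref{sec:maps}. The terminals of each remaining disk fall into blocks: one for each adjacent side of a rectangle, and a singleton for each terminal of $S$. Place in each disk the sum of $q^{\cro(\chi)} [\chi]$ over chord diagrams in which no chord has both ends in the same block. Place $P_{n_i}^{-1}$ in the rectangle along $\alpha_i$, and call the result of gluing $Z_q(n_1, \ldots, n_r)$.

\begin{proposition} \label{prop:telescope}
Every line system comes from a chord diagram, and
\[
Z_q(n_1, \ldots, n_r) = \sum_{\Gamma} q^{\cro(\Gamma)} \, [\Gamma],
\]
where the sum is over all chord diagrams on $S$ with $d_\Gamma(\alpha_i) = n_i$ for every $i$.
\end{proposition}

\begin{proof}
We use the description of a line system by the numbers of lines through finite paths, which is familiar from currents on free groups~\cite{Kap}. A \emph{$k$-path} is an unoriented geodesic path in $T$ with $k$ edges. Its stabiliser in $\pi$ fixes its midpoint and so is trivial. A \emph{weighting of depth $k$} is a $\pi$-invariant function $\nu$ from paths with between $1$ and $k$ edges to the non-negative integers, subject to two conditions. First, it takes the value $n_i$ on edges dual to lifts of $\alpha_i$ and the value $1$ on edges of the rays. Second, for each path $p$ with fewer than $k$ edges and each end of $p$, the value $\nu(p)$ is the sum of the values on the one-edge extensions of $p$ at that end.

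Weightings of infinite depth are the same as line systems with the given $n_i$, where $\nu(p)$ counts the lines containing $p$. For $k \geq 2$, an extension from depth $k$ to depth $k+1$ amounts to a choice, for each orbit of $(k-1)$-paths $p$, of a non-negative integer matrix with prescribed row and column sums. Both sets of sums total $\nu(p)$, so an extension always exists.

We will attach to each weighting $\nu$ of depth $k$ a picture on $S$, described equivariantly on $\wt{S}$. It has a \emph{box} for each $(k-1)$-path. For each $k$-path $p$, it has a band of $\nu(p)$ strands that joins the boxes of the two $(k-1)$-paths in $p$. Bands may cross transversely outside the boxes. Boxes and bands of width zero are omitted, and those of width one are just pieces of strand, so the rays serve only to make the notation uniform. For $k \geq 2$, a box is a rectangle whose top and bottom correspond to the two ends of its path. We place $P$ in each box and $P^{-1}$ in each band, multiply by $q$ for each crossing of the picture on $S$ outside the boxes, and denote the result by $\langle \nu \rangle$. For the unique weighting of depth one, the boxes are the disks, filled as in the definition of $Z_q$, and the bands run across the arcs. In that case, $\langle \nu \rangle = Z_q(n_1, \ldots, n_r)$.

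Suppose that the picture of a weighting $\nu$ of depth $k$ has been constructed. In the box of a path $p$, take the ends of the bands as blocks. The pairs of blocks that a chord may join correspond to the $(k+1)$-paths obtained by adding an edge at both ends of $p$. Prescribing the number of chords for every such pair, equivariantly, is therefore the same as choosing an extension $\nu'$ of $\nu$ to depth $k+1$. To obtain the picture of $\nu'$, replace each box by the corresponding diagram $\chi_0$ and put a new box across each old band. The new bands are those of the diagrams $\chi_0$, prolonged along the old bands to the new boxes.

Apply Proposition~\ref{prop:factor} in every old box. Each new band receives $P^{-1}$. Each old band receives $P$ from both of its ends, and these combine with its own $P^{-1}$ to give the $P$ required in the new box. Hence
\[
\langle \nu \rangle = \sum_{\nu'} \langle \nu' \rangle.
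\]
By induction, $Z_q(n_1, \ldots, n_r)$ is the sum of $\langle \nu \rangle$ over the weightings of any fixed depth $k$.

Choose $k > K+1$ and extend a weighting $\nu$ of depth $k$ to a line system. By Proposition~\ref{prop:lines}(a), every $(k-1)$-path of positive weight lies on just one of its lines, counted without multiplicity. So it has a unique extension of positive weight at each end, and the line system is determined by $\nu$. In the picture, boxes and bands now alternate along a single chain for each line. A chain of width one carries only $P_1 = 1$. A wider chain avoids the rays, so it closes up on $S$ and carries equally many factors $P$ and $P^{-1}$, which cancel. Therefore $\langle \nu \rangle = q^c \, [D]$, where $D$ is the drawing obtained by filling all boxes with parallel strands and $c$ is its number of crossings.

It remains to check that $D$ is a chord diagram. By construction, a strand in the chain of a line $\ell$ passes exactly once through the box of each subpath of $\ell$, at every stage, and through no other box. Every crossing was created in the diagram $\chi_0$ that replaced the box of some path $p$, between two strands with no block in common. The lines of these strands then leave $p$ along four distinct edges, so their intersection is exactly $p$. Thus two given strands can cross in only one box, where they cross at most once, and no strand crosses itself. So $D$ is a chord diagram with the given line system. Each line system with the given $n_i$ arises exactly once, and Proposition~\ref{prop:lines}(b) completes the proof.
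\end{proof}

The only property of the weights that we need is the one for which they were designed~\cite{JKMS}. We include a short verification at the level of formal series.

\begin{proposition} \label{prop:moments}
For the weights of equation~\eqref{eq:weights}, the series $F_{2n}$ equals the sum $m_{2n}$ of $q^{\cro(\chi)}$ over all chord diagrams $\chi$ on the disk with $2n$ terminals.
\end{proposition}

\begin{proof}
Put $\theta(z) = \sum_{j \geq 0} (-1)^j q^{j(j+1)/2} z^{2j+1}$ and $b_{n,j} = \binom{2n}{n-j} - \binom{2n}{n-j-1}$. The Touchard--Riordan formula~\cite{Tou,Rio} and the generating series for ballot numbers state that
\[
(1-q)^n \, m_{2n} = \sum_{j=0}^n (-1)^j q^{j(j+1)/2} \, b_{n,j} \qquad \text{and} \qquad z^{2j+1} = \sum_{n=j}^\infty \frac{b_{n,j}}{(z+z^{-1})^{2n+1}}.
\]
Together, they give $W(x) := \sum_{n \geq 0} m_{2n} x^{-2n-1} = \sqrt{1-q} \; \theta(z)$. The right side of equation~\eqref{eq:weights} is $\sqrt{1-q} \, \big( \theta(z) + \theta(z^{-1}) \big)$, so
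\[
\Big( x - \sum_{k=1}^\infty t_{2k} \, x^{2k-1} \Big) W(x) - W(x)^2 = (1-q) \, \theta(z) \, \theta(z^{-1}).
\]
At each order in $q$, the right side is a polynomial in $z + z^{-1}$, so it contains no negative powers of $x$. Extracting the coefficient of $x^{-2n}$ for $n \geq 1$ yields
\[
m_{2n} = \sum_{k=1}^\infty t_{2k} \, m_{2n+2k-2} + \sum_{j=0}^{n-1} m_{2j} \, m_{2n-2j-2}.
\]
These are Tutte's equations for the series $F_{2n}$~\cite{Tut}. Since $q$ divides every $t_{2k}$, they have only one solution with $m_0 = 1$, by induction on the power of $q$ and then on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chord}]
The boundary metric of a map with even degrees comes from a line system by Proposition~\ref{prop:lines}(c), and hence from a chord diagram by Proposition~\ref{prop:telescope}. This chord diagram is unique and filling by Proposition~\ref{prop:lines}(b) and~(c).

Now take the weights of equation~\eqref{eq:weights}. Let $\Gamma$ be a filling chord diagram, choose an arc system and put $n_i = d_\Gamma(\alpha_i)$. Suppose that the theorem is known for all disks and rectangles that occur in $Z(n_1, \ldots, n_r)$. Then each disk carries the sum of $q^{\cro(\chi)} [\chi]$ over all chord diagrams. Furthermore, $\Lambda_{n_i} = P_{n_i}$, since the left and right sides of the rectangle are at distance $n_i$ exactly when every chord joins the top to the bottom. A chord with both ends in one block along $\alpha_i$ makes the length of $\alpha_i$ less than $n_i$, so such terms do not contribute to the coefficient of $d_\Gamma$. Hence $d_\Gamma$ has the same coefficient in $Z(n_1, \ldots, n_r)$ and in $Z_q(n_1, \ldots, n_r)$. By Propositions~\ref{prop:cut} and~\ref{prop:telescope}, we obtain $F_S(d_\Gamma) = q^{\cro(\Gamma)}$.

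We apply this first to the disk with $2n$ terminals, by induction on $n$, starting from $F_0 = 1$. If $d_\Gamma$ makes equation~\eqref{eq:cycle} strict for some pair of corners, then cutting between them involves only disks and rectangles with fewer terminals, and the previous paragraph applies. This leaves the single chord diagram in which all $n$ chords cross one another. The formula holds for it as well, because the sums of the two sides over all chord diagrams agree by Proposition~\ref{prop:moments}. So the theorem holds for all disks, and the previous paragraph then proves it for every surface.
\end{proof}

\end{document}
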